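\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{Unique Neighbor Expanders from Points and Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof that there are explicit unique neighbor expanders of constant degree and arbitrary constant imbalance. The simplest earlier proof we know, by Kopparty, Ron-Zewi and Saraf~\cite{KRS23}, composes a spectral expander with an inner lossless expander, which is obtained by the probabilistic method and located by exhaustive search.

We need no lossless expander, no probabilistic argument and no search. Our graph is defined from a spectral expander by two formulas. Apart from the mixing lemma, its analysis uses only the fact that two points lie on just one line. The same fact gives a one-paragraph proof of the second result of~\cite{KRS23}, which turns combinatorial expanders into unique neighbor expanders.
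\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a bipartite graph with sides $L$ and $R$ in which every left vertex has degree $c$. A \emph{unique neighbor} of a set $S\subseteq L$ is a right vertex that has exactly one neighbor in $S$. The graph is a $(\delta,\alpha)$-\emph{unique neighbor expander} if every $S$ with $|S|<\delta|L|$ has at least $\alpha c|S|$ unique neighbors. If we count all neighbors instead, we get the weaker notion of a \emph{combinatorial expander}, which is called \emph{lossless} when $\alpha$ is close to $1$.

A perfect matching is a unique neighbor expander. The problem is to construct one in which $|R|\le\beta|L|$ for a prescribed constant $\beta<1$, while $c$, $\delta$ and $\alpha$ stay constant as the graph grows.

\subsection{History: Outer Graphs and Inner Graphs}

The problem comes from the work of Sipser and Spielman~\cite{SS96}. Regard the left vertices as bits and the right vertices as parity checks. A word whose support has a unique neighbor violates a check, so a unique neighbor expander defines a code of rate at least $1-\beta$ and relative distance at least $\delta$. Spectral expansion alone does not give this property: even Ramanujan graphs can have small sets with no unique neighbor~\cite{KK22}.

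Capalbo, Reingold, Vadhan and Wigderson~\cite{CRVW02} solved the problem for every $\beta$ by constructing lossless expanders. Alon and Capalbo~\cite{AC02} gave a more direct solution for $\beta=21/22$. They placed a copy of a small \emph{inner} graph at each vertex of a large \emph{outer} Ramanujan graph. Asherov and Dinur~\cite{AD23} formalized this operation as the \emph{routed product} and reached every $\beta$, remarking that they knew no efficient way to construct their inner graph. Related compositions yield lossless expanders~\cite{CRT23,Gol24} and expansion from both sides~\cite{HMMP23,HLMRZ25}. They too rely on inner graphs that come from the probabilistic method.

Kopparty, Ron-Zewi and Saraf~\cite{KRS23} showed that a mild spectral expander is a good enough outer graph. Their proof has three parts:
\begin{enumerate}
\item By the mixing lemma, a small set of edges is sparse at many of the vertices it touches.
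\item By a union bound over all small sets, a random unbalanced graph is a lossless expander, and therefore a unique neighbor expander. An inner graph of this kind is found by brute force.
\item In the routed product, unique neighbors in the inner graph lift to unique neighbors in the whole graph.
\end{enumerate}
The search can be avoided by using the algebraic lossless expanders of~\cite{GUV09} as inner graphs, but this replaces the union bound by a harder theorem.

\subsection{Our result: Unique Neighbor Expanders from Lines}

We keep the first part, and replace the other two by a single pigeonhole argument, Lemma~\ref{lem:one}. This proves the main theorem of~\cite{KRS23} (their Theorem~3.7, our Theorem~\ref{thm:spectral}). The only result we quote without proof is the eigenvalue bound for the Gabber--Galil graphs, which also supplies the outer graphs in~\cite{KRS23}.

Here is the idea. Label the edges at each vertex by the points of $\F_q^m$, and let checks be lines. If $A$ is the set of labels in use and $a\in A$, then fewer than $|A|$ slopes are \emph{bad}, meaning that the line through $a$ with that slope meets $A$ again. So $|A|$ slopes would be enough. Unfortunately, each slope costs one check for every $q$ labels, so we can afford fewer than $q$ slopes, and the mixing lemma does not make $A$ that small.

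We therefore let \emph{each left vertex bring its own slopes}: a left vertex is an edge together with a list of $m$ slopes. Consider the elements of $S$ that lie over a given edge. If one of their lists contains a good slope, we have a unique neighbor. If not, all their lists lie in $B^m$, where $B$ is the small set of bad slopes. In that case one further slope separates a list from the others in all $m$ coordinates at once. Using it in $m$ coordinates divides the number of checks by $q^m$, which pays for trying every further slope.

Section~\ref{sec:comb} reproves the second theorem of~\cite{KRS23} (their Theorem~4.5, our Theorem~\ref{thm:comb}). There a constant number of slopes in the plane is enough.

\paragraph{Earlier ideas.}
Our graphs follow the pattern of the routed product~\cite{AC02,AD23}, and Lemma~\ref{lem:sparse} is a form of the sparsity argument of~\cite{SS96,KRS23}. Isolating points by lines goes back to the superimposed codes of Kautz and Singleton~\cite{KS64}. Letting one part of the input act as a seed for another part is an idea from the zig-zag product~\cite{RVW02,CRVW02}, and reusing one hash function on many blocks is familiar from Nisan's generator~\cite{Nis92}. What we believe is new is their combination in Definition~\ref{def:H} and Lemma~\ref{lem:one}.

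\paragraph{Constants.}
The two theorems of~\cite{KRS23} leave their constants unspecified, and ours are worse than the ones their proofs give. For example, our left degree is a large polynomial in $1/\beta$, whereas a random inner graph makes it logarithmic. We also need the second eigenvalue to be polynomially smaller than the degree, which the same graph powering provides.

\section{Preliminaries}\label{sec:prelim}

A family of graphs is \emph{explicit} if its members can be constructed in time polynomial in their size. We write $[m]=\{1,\dots,m\}$.

\subsection{Spectral expanders}

In this subsection graphs may have parallel edges. We write $\lambda_2(G)$ for the second largest eigenvalue of the adjacency matrix of $G$. We use the following case of the mixing lemma~\cite{AC88}.

\begin{fact}\label{fact:mixing}
Let $G=(V,E)$ be loopless and $d$-regular, with $\lambda_2(G)\le\lambda$ and $\lambda\ge0$. Then at most $\frac12\big(d\frac{|U|}{|V|}+\lambda\big)|U|$ edges have both endpoints in a given set $U\subseteq V$.
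\end{fact}

\begin{proof}
Write $1_U=\frac{|U|}{|V|}1_V+w$, where $w\perp 1_V$ and $\|w\|^2\le|U|$. If $M$ is the adjacency matrix, then twice the number of such edges is $1_U^{\top}M1_U\le d|U|^2/|V|+\lambda\|w\|^2$.
\end{proof}

\begin{theorem}[\cite{GG81,JM87}; see {\cite[Theorem 8.2]{HLW06}}]\label{thm:GG}
For $t\ge1$, let $M_t$ be the adjacency matrix of the $8$-regular graph on $\mathbb Z_t^2$ that joins $(x,y)$ to $(x\pm2y,y)$, $(x\pm(2y+1),y)$, $(x,y\pm2x)$ and $(x,y\pm(2x+1))$. Apart from one eigenvalue $8$, all eigenvalues of $M_t$ have absolute value at most $5\sqrt2$.
\end{theorem}

\subsection{Combinatorial and unique neighbor expanders}

We write $\Gamma(S)$ for the set of neighbors of $S$. A bipartite graph is $c$-\emph{left regular} if its left degrees all equal $c$, and $(c,D)$-\emph{regular} if in addition its right degrees all equal $D$.

\begin{definition}
A $c$-left regular simple bipartite graph with left side $L$ is a $(\delta,\alpha)$-\emph{combinatorial expander} if $|\Gamma(S)|\ge\alpha c|S|$ whenever $S\subseteq L$ and $|S|<\delta|L|$. It is a $(\delta,\alpha)$-\emph{unique neighbor (UN) expander} if each such $S$ has at least $\alpha c|S|$ unique neighbors.
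\end{definition}

\subsection{Lines}

For a point $x=(x_0,x')\in\F_q\times\F_q^k$ and a \emph{slope} $r\in\F_q^k$, let
\[
\pi_r(x)=x'-x_0r\in\F_q^k .
\]
The fibers of $\pi_r$ are the lines in direction $(1,r)$. For $x\in A\subseteq\F_q^{k+1}$, we say that $r$ \emph{isolates $x$ in $A$} if $\pi_r(y)\ne\pi_r(x)$ for all $y\in A\setminus\{x\}$.

\begin{fact}\label{fact:lines}
Fewer than $|A|$ slopes fail to isolate $x$ in $A$.
\end{fact}

\begin{proof}
For each $y\ne x$, the equation $x'-y'=(x_0-y_0)r$ has at most one solution $r$.
\end{proof}

\section{Unique Neighbor Expanders from Spectral Expanders}\label{sec:spectral}

We first define the graph. Section~\ref{subsec:one} finds one unique neighbor, Section~\ref{subsec:many} finds many, and Section~\ref{subsec:inst} chooses the parameters.

Fix an integer $m\ge4$, a prime power $q\ge m$, and a loopless $q^m$-regular graph $G=(V,E)$, with parallel edges allowed. For each $v\in V$, fix a bijection $a_v$ from the edges at $v$ to $\F_q^m$. Let $Z=(\F_q^{m-1})^m$ be the set of lists $z=(z_1,\dots,z_m)$ of $m$ slopes.

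\begin{definition}\label{def:H}
The bipartite graph $H(G)$ has left side $L=E\times Z$. The neighbors of $(e,z)\in L$ are
\begin{align*}
&\text{the \emph{vertex checks}} && \big(v,\,i,\,z,\,\pi_{z_i}(a_v(e))\big) && \text{for each endpoint $v$ of $e$ and each $i\in[m]$,}\\
&\text{the \emph{edge checks}} && \big(e,\,r,\,\pi_r(z_1),\dots,\pi_r(z_m)\big) && \text{for each $r\in\F_q^{m-2}$.}
\end{align*}
The right side $R$ is the disjoint union of $V\times[m]\times Z\times\F_q^{m-1}$ and $E\times\F_q^{m-2}\times(\F_q^{m-2})^m$.
\end{definition}

Every left vertex has degree $c=2m+q^{m-2}$. Since $q^m|V|=2|E|$, we have
\begin{equation}\label{eq:size}
|R|=|V|\,m\,|Z|\,q^{m-1}+|E|\,q^{m-2}\,\frac{|Z|}{q^m}
=\Big(\frac{2m}{q}+\frac1{q^2}\Big)|L|\le\frac{2m+1}{q}\,|L| .
\end{equation}

\subsection{One unique neighbor}\label{subsec:one}

Given $F\subseteq E$, call an edge $e\in F$ \emph{exposed} if one of its endpoints meets at most $q^{m-3}$ edges of $F$. The next lemma is the heart of the proof. It does not use expansion.

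\begin{lemma}\label{lem:one}
Let $S\subseteq L$, and let $F=\{e:(e,z)\in S\text{ for some }z\}$. For every exposed $e\in F$, some element $(e,z)$ of $S$ is adjacent to a unique neighbor of $S$.
\end{lemma}

\begin{proof}
Let $v$ be an endpoint of $e$ that meets at most $q^{m-3}$ edges of $F$, and let $A\subseteq\F_q^m$ be the set of labels of these edges under $a_v$. Let $B\subseteq\F_q^{m-1}$ be the set of slopes that fail to isolate $a_v(e)$ in $A$. By Fact~\ref{fact:lines}, $|B|<q^{m-3}$.

\emph{Case 1: some $(e,z)\in S$ has a coordinate $z_i\notin B$.}
Consider the vertex check $(v,i,z,\pi_{z_i}(a_v(e)))$. Each of its neighbors in $S$ has the form $(f,z)$, with $a_v(f)\in A$ and $\pi_{z_i}(a_v(f))=\pi_{z_i}(a_v(e))$. As $z_i$ isolates $a_v(e)$ in $A$, this forces $f=e$.

\emph{Case 2: every $(e,z)\in S$ has $z\in B^m$.}
Fix one such $z$. By Fact~\ref{fact:lines}, for each $i$ fewer than $|B|$ slopes $r\in\F_q^{m-2}$ fail to isolate $z_i$ in $B$. Since $m|B|<q^{m-2}$, a single $r$ isolates each of $z_1,\dots,z_m$ in $B$. Consider the edge check $(e,r,\pi_r(z_1),\dots,\pi_r(z_m))$. Each of its neighbors in $S$ has the form $(e,y)$, with $y_i\in B$ and $\pi_r(y_i)=\pi_r(z_i)$ for all $i$. This forces $y=z$.
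\end{proof}

\subsection{Constant fraction of unique neighbors}\label{subsec:many}

\begin{lemma}\label{lem:many}
If $\lambda_2(G)\le q^{m-4}$, then $H(G)$ is a $\big(\frac1{q^7|Z|},\frac1{2c|Z|}\big)$-UN expander.
\end{lemma}

In view of Lemma~\ref{lem:one}, it remains only to count exposed edges.

\begin{lemma}\label{lem:sparse}
If $\lambda_2(G)\le q^{m-4}$ and $F\subseteq E$ satisfies $|F|\le|E|/q^7$, then at least half of the edges of $F$ are exposed.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices that meet more than $q^{m-3}$ edges of $F$. Then $|U|\le2|F|/q^{m-3}\le|V|/q^4$. An edge of $F$ that is not exposed has both endpoints in $U$. By Fact~\ref{fact:mixing}, the number of such edges is at most $q^{m-4}|U|\le2|F|/q\le|F|/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Let $|S|<|L|/(q^7|Z|)=|E|/q^7$, and let $F$ be as in Lemma~\ref{lem:one}. Then $|S|/|Z|\le|F|\le|S|$, so Lemma~\ref{lem:sparse} gives at least $|S|/(2|Z|)$ exposed edges. Each of them yields a unique neighbor of $S$ by Lemma~\ref{lem:one}. These unique neighbors are distinct, because their neighbors in $S$ are distinct.
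\end{proof}

\subsection{Instantiation}\label{subsec:inst}

\begin{theorem}\label{thm:spectral}
For every $\beta\in(0,1]$ there are constants $\delta,\alpha>0$, positive integers $c,n_0$, and an explicit family $\{H_n\}_{n\ge n_0}$ of $c$-left regular $(\delta,\alpha)$-UN expanders, in which $H_n$ has $n$ left vertices and $\lfloor\beta n\rfloor$ right vertices.
\end{theorem}

\begin{proof}
Take $m=72$ and $q=2^j\ge4(2m+1)/\beta$. Let $G_t$ be the bipartite graph, with parallel edges, whose two sides are copies of $\mathbb Z_t^2$ and whose biadjacency matrix is $M_t^{24j}$. It is loopless and regular of degree $8^{24j}=q^m$. Its eigenvalues are those of $M_t^{24j}$ and their negatives. By Theorem~\ref{thm:GG} and the inequality $(25/32)^3<1/2$,
\[
\lambda_2(G_t)\le(5\sqrt2)^{24j}=(25/32)^{12j}q^m\le q^{m-4}.
\]
By Lemma~\ref{lem:many} and~\eqref{eq:size}, $H(G_t)$ is a $c$-left regular $(\delta,\alpha)$-UN expander with $|R|\le\frac\beta4|L|$, where $c,\delta,\alpha$ depend only on $\beta$.

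Finally we adjust the sizes. Here $|L|=n_0t^2$, where $n_0=q^m|Z|$. Given $n\ge n_0$, choose $t$ with $n\le|L|\le4n$, so that $|R|\le\beta n$. Keep $n$ of the left vertices, and add isolated right vertices until there are $\lfloor\beta n\rfloor$. Neither step changes the unique neighbors of a remaining set, and the whole construction takes time polynomial in $n$.
\end{proof}

\section{Unique Neighbor Expanders from Combinatorial Expanders}\label{sec:comb}

If the outer graph is a combinatorial expander, then on average a neighbor of a small set $S$ sees only a constant number of elements of $S$. A fixed set of slopes is then enough.

Let $G$ be a $(d,D)$-regular bipartite graph with sides $L$ and $R$. Let $q\ge\sqrt D$ be a prime power, and let $T\subseteq\F_q$ be a set of $t\ge1$ slopes. For each $v\in R$, give the neighbors $u$ of $v$ distinct labels $a_v(u)\in\F_q^2$. Define $H_T(G)$ to have sides $L$ and $R\times T\times\F_q$, with $u\in L$ adjacent to
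\[
\big(v,\,r,\,\pi_r(a_v(u))\big)\qquad\text{for each neighbor $v$ of $u$ in $G$ and each $r\in T$.}
\]
This graph is $dt$-left regular and has $\frac{dtq}{D}|L|$ right vertices.

\subsection{Constant fraction of unique neighbors}

\begin{lemma}\label{lem:comb}
If $G$ is a $(\delta,\alpha)$-combinatorial expander, then $H_T(G)$ is a $(\delta,\alpha-\frac1t)$-UN expander.
\end{lemma}

\begin{proof}
Let $|S|<\delta|L|$, and take all neighborhoods $\Gamma$ in $G$. For $v\in\Gamma(S)$, let $A_v$ be the set of labels of the neighbors of $v$ in $S$, and pick $x\in A_v$. By Fact~\ref{fact:lines}, at least $t-|A_v|$ slopes $r\in T$ isolate $x$ in $A_v$, and for each of them $(v,r,\pi_r(x))$ is a unique neighbor of $S$. The number of unique neighbors is therefore at least
\[
\sum_{v\in\Gamma(S)}\big(t-|A_v|\big)=t|\Gamma(S)|-d|S|\ge\Big(\alpha-\frac1t\Big)dt\,|S|.\qedhere
\]
\end{proof}

\subsection{Instantiation}

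\begin{theorem}\label{thm:comb}
For all $\epsilon,\alpha>0$, $\beta\in(0,1]$ and integers $d\ge1$, there are $\mu_0>0$ and an integer $c$ with the following property. Let $0<\mu\le\mu_0$, and let $\{G_n\}_n$ be an explicit infinite family of $(d,d/\mu)$-regular $(\delta,\alpha)$-combinatorial expanders, where $G_n$ has $n$ left vertices. Then there is an explicit family $\{H_n\}_n$ of $c$-left regular $(\delta,(1-\epsilon)\alpha)$-UN expanders, where $H_n$ has $n$ left vertices and $\lfloor\beta n\rfloor$ right vertices.
\end{theorem}

\begin{proof}
Set $t=\lceil1/(\epsilon\alpha)\rceil$, $c=dt$ and $\mu_0=\beta^2/(4dt^2)$. Then $D=d/\mu$ satisfies $\sqrt D\ge2dt/\beta$. Choose a power of two $q$ with $\sqrt D\le q\le2\sqrt D$. Since $q\ge t$, we may choose $T\subseteq\F_q$ of size $t$. The graph $H_T(G_n)$ has $dtqn/D\le\beta n$ right vertices, and Lemma~\ref{lem:comb} applies with $\alpha-1/t\ge(1-\epsilon)\alpha$. Adding isolated right vertices gives $H_n$.
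\end{proof}

\begin{thebibliography}{HLMRZ25}

\bibitem[AC88]{AC88}
N.~Alon and F.~R.~K. Chung. Explicit construction of linear sized tolerant networks. \emph{Discrete Mathematics} 72, 1988.

\bibitem[AC02]{AC02}
N.~Alon and M.~Capalbo. Explicit unique-neighbor expanders. \emph{FOCS}, 2002.

\bibitem[AD23]{AD23}
R.~Asherov and I.~Dinur. Bipartite unique-neighbour expanders via Ramanujan graphs. arXiv:2301.03072, 2023.

\bibitem[CRT23]{CRT23}
I.~Cohen, R.~Roth and A.~Ta-Shma. HDX condensers. \emph{FOCS}, 2023.

\bibitem[CRVW02]{CRVW02}
M.~Capalbo, O.~Reingold, S.~Vadhan and A.~Wigderson. Randomness conductors and constant-degree lossless expanders. \emph{STOC}, 2002.

\bibitem[GG81]{GG81}
O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{Journal of Computer and System Sciences} 22, 1981.

\bibitem[Gol24]{Gol24}
L.~Golowich. New explicit constant-degree lossless expanders. \emph{SODA}, 2024. arXiv:2306.07551.

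\bibitem[GUV09]{GUV09}
V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{Journal of the ACM} 56, 2009.

\bibitem[HLMRZ25]{HLMRZ25}
J.-T. Hsieh, A.~Lubotzky, S.~Mohanty, A.~Reiner and R.~Y. Zhang. Explicit lossless vertex expanders. arXiv:2504.15087, 2025.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS} 43, 2006.

\bibitem[HMMP23]{HMMP23}
J.-T. Hsieh, T.~McKenzie, S.~Mohanty and P.~Paredes. Explicit two-sided unique-neighbor expanders. arXiv:2302.01212, 2023.

\bibitem[JM87]{JM87}
S.~Jimbo and A.~Maruoka. Expanders obtained from affine transformations. \emph{Combinatorica} 7, 1987.

\bibitem[KK22]{KK22}
A.~Kamber and T.~Kaufman. Combinatorics via closed orbits: number theoretic Ramanujan graphs are not unique neighbor expanders. \emph{STOC}, 2022.

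\bibitem[KRS23]{KRS23}
S.~Kopparty, N.~Ron-Zewi and S.~Saraf. Simple constructions of unique neighbor expanders from error-correcting codes. arXiv:2310.19149, 2023.

\bibitem[KS64]{KS64}
W.~H. Kautz and R.~C. Singleton. Nonrandom binary superimposed codes. \emph{IEEE Transactions on Information Theory} 10, 1964.

\bibitem[Nis92]{Nis92}
N.~Nisan. Pseudorandom generators for space-bounded computation. \emph{Combinatorica} 12, 1992.

\bibitem[RVW02]{RVW02}
O.~Reingold, S.~Vadhan and A.~Wigderson. Entropy waves, the zig-zag graph product, and new constant-degree expanders. \emph{Annals of Mathematics} 155, 2002.

\bibitem[SS96]{SS96}
M.~Sipser and D.~A. Spielman. Expander codes. \emph{IEEE Transactions on Information Theory} 42, 1996.

\end{thebibliography}

\end{document}
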